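\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\fam}[1]{\langle #1 \rangle}
\DeclareMathOperator{\interior}{int}

\title{Projective Limits of Continuous Valuations:\\
  Short Proofs and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent We give short proofs, free of measure theory, of
  Goubault-Larrecq's Prohorov theorem for continuous valuations and of
  his existence theorem for countable projective systems of $G_\delta$
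  subspaces of locally compact sober spaces.  The latter turns out not
  to need local finiteness.  The Daniell-Kolmogorov theorem stated in
  the same paper is false; we give counterexamples and prove a
  corrected version.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that each space of a projective system carries a measure, and
that the bonding maps send these measures to one another.  Are they
all images of one measure on the limit?  The classical answers are the
theorem of Daniell \cite{Daniell} and Kolmogorov \cite{Kolmogorov},
for products, and the theorem of Prohorov \cite{Prohorov}, for
uniformly tight systems.

Goubault-Larrecq \cite{GL18} studied this question for continuous
valuations, which take the place of measures in domain theory
\cite{JP}, on spaces that need not be Hausdorff.  His paper has two
main results.\footnote{Statement numbers, and our comments on
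  Theorem~5.3, refer to the arXiv version of \cite{GL18}, the only one
  we have consulted.}  The first is a Daniell-Kolmogorov theorem for
arbitrary products of arbitrary spaces (Theorem~5.3 there).  The
second is a Prohorov theorem (Theorem~6.7), together with its
application to countable systems of locally compact sober spaces
(Theorem~8.1) and of their $G_\delta$ subspaces (Theorem~9.4).

We cannot offer a proof of the first result, because it is false as
stated.  It fails for probability valuations on an uncountable family
of locally compact Polish spaces, and also on a sequence of subspaces
of $[0,1]$.  The construction is essentially that of Andersen and
Jessen \cite{AJ}; we are not aware that the conflict has been pointed
out before.  We prove a corrected statement,
Theorem~\ref{thm:product}, which holds for instance for all products
of compact spaces.

The second result is correct, and our main purpose is to prove it
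simply and in full (Theorems~\ref{thm:prohorov} and~\ref{thm:main}).
The proof of Theorem~9.4 in \cite{GL18} constructs a compact set in
each space before it moves to the next space.  It therefore has to
measure $G_\delta$ sets, which it does through Alvarez-Manilla's
theorem on extending valuations to Borel measures \cite{AM}, under the
assumption that the valuations are locally finite.  It then appeals to
Steenrod's theorem on limits of compact sober spaces, in the form
proved by Fujiwara and Kato \cite{FK}.  We know of no other proof: the
later paper \cite[Proposition~4.1]{GL24} quotes the result from
\cite{GL18}, with the same assumption.

We shrink all the spaces met so far by one step at a time, so that
only open sets are ever measured.  Borel measures, $\epsilon$
estimates and local finiteness then disappear, and Theorems~8.1
and~9.4 of \cite{GL18} become cases of one statement.  One maximality
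argument replaces Steenrod's theorem, the neighborhood lemma derived
from it in \cite{GL18}, and the well-filteredness of sober spaces.
The only result that the proof takes from elsewhere is Zorn's lemma.

Several ingredients are borrowed.  The description of the open sets of
the limit, and the computation that gives modularity, are close to
\cite[Section~3]{GL18}.  The maximality argument adapts Gabber's proof
of Steenrod's theorem, as given in \cite{FK}, and the proof of the
Hofmann-Mislove theorem by Keimel and Paseka \cite{KP}.  Nested
compact sets are used to reach a $G_\delta$ subspace in
\cite[Lemma~9.3]{GL18} and in \cite{dBGJL}, for one space at a time.
Interleaving countably many such constructions is a familiar device
from proofs of Mittag-Leffler type.

\paragraph{Outline.}  Section~\ref{sec:prelim} states the problem, and
Section~\ref{sec:criterion} reduces it to one inequality.  We check
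that inequality for ep-systems in Section~\ref{sec:ep}, and examine it
for products in Section~\ref{sec:products}.  The proof of the main
results does not depend on those two sections.  It resumes with the
Prohorov theorem in Section~\ref{sec:tight}, continues with the
maximality argument in Section~\ref{sec:steenrod}, and ends in
Section~\ref{sec:lcs}.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is that of \cite{GL13}.  Compactness includes no
separation axiom.  A set is \emph{saturated} if it is an intersection
of open sets, or equivalently if it is upwards closed in the
specialization preorder $\leq$.  A space is \emph{locally compact} if
each open set $O$ is the union of the interiors $\interior K$ of the
compact saturated sets $K \subseteq O$; this union is directed.  A
closed set is \emph{irreducible} if it is non-empty and, whenever it
meets two open sets, meets their intersection.  A space is
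\emph{sober} if each irreducible closed set is the closure of exactly
one point.  Sober spaces are $T_0$.

Following \cite{dBGJL}, we call a space \emph{LCS-complete} if it is
homeomorphic to a $G_\delta$ subspace of a locally compact sober
space.  Such a space is sober, as is any saturated subspace $Z$ of a
sober space $Y$.  Indeed, if $C$ is irreducible closed in $Z$, then
its closure in $Y$ is irreducible, hence is the closure of a point
$y$.  This point is above the points of $C$, so it lies in $Z$, and
$C$ is its closure in $Z$.

A \emph{continuous valuation} on a space is a map $\nu$ from its open
sets to $[0,\infty]$ that is strict ($\nu(\emptyset)=0$), modular
($\nu(U\cup V)+\nu(U\cap V)=\nu(U)+\nu(V)$), and Scott-continuous
(monotonic, and sending directed unions to suprema).  It is
\emph{bounded} if its values are finite.  It is \emph{tight} if,
whenever $0\leq r<\nu(U)$, there is a compact saturated set
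$Q\subseteq U$ such that $\nu(U')\geq r$ for every open
$U'\supseteq Q$.

Throughout, $(p_{ij}\colon X_j\to X_i)_{i\sqsubseteq j\in I}$ is a
projective system of spaces and continuous maps, indexed by a directed
preorder $I$.  Its limit $X$ is the subspace of $\prod_i X_i$ defined
by the equations $p_{ij}(x_j)=x_i$, and $p_i\colon X\to X_i$ is the
$i$th coordinate map.  Since $I$ is directed, the sets $p_i^{-1}(V)$,
with $V$ open in $X_i$, form a base of $X$.  Restricting the system to
a cofinal subset, or to a cofinal monotone sequence, does not change
the limit.

\begin{problem}
  \label{pb}
  Let $\nu_i$ be continuous valuations on the spaces $X_i$ that are
  \emph{compatible}: $\nu_i(V)=\nu_j(p_{ij}^{-1}(V))$ for all
  $i\sqsubseteq j$ and all open $V\subseteq X_i$.  Find a continuous
  valuation $\nu$ on $X$ such that $\nu(p_i^{-1}(V))=\nu_i(V)$ for all
  $i$ and all open $V\subseteq X_i$.
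\end{problem}

We keep this notation, and call such a $\nu$ a \emph{solution}.

\section{Existence and uniqueness of projective limits}
\label{sec:criterion}

An \emph{increasing family} is a family $W=(W_i)_{i\in I}$ of open
sets $W_i\subseteq X_i$ such that $p_{ij}^{-1}(W_i)\subseteq W_j$ for
all $i\sqsubseteq j$.  Both $p_i^{-1}(W_i)$ and $\nu_i(W_i)$ then
increase with $i$.  We put
\[
  [W]=\bigcup_{i\in I}p_i^{-1}(W_i),
  \qquad
  m(W)=\sup_{i\in I}\nu_i(W_i).
\]
Increasing families are ordered componentwise.  They are closed under
componentwise unions and binary intersections, and $W\mapsto[W]$
commutes with these operations (with intersections because $I$ is
directed).

For $V$ open in $X_i$, let $\fam{i,V}$ be the increasing family whose
$j$th component is $p_{ij}^{-1}(V)$ if $j\sqsupseteq i$, and
$\emptyset$ otherwise.  Then $[\fam{i,V}]=p_i^{-1}(V)$ and
$m(\fam{i,V})=\nu_i(V)$.  For $U$ open in $X$, let $U^\sharp$ be the
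union of all increasing families $W$ with $[W]\subseteq U$.  It is
monotonic in $U$, and $[U^\sharp]=U$ because the sets $[\fam{i,V}]$
form a base.

\begin{proposition}
  \label{prop:criterion}
  Problem~\ref{pb} has a solution if and only if, for every $i$, every
  open $V\subseteq X_i$ and every increasing family $W$,
  \begin{equation}
    \label{eq:C}
    p_i^{-1}(V)\subseteq[W] \quad\text{implies}\quad \nu_i(V)\leq m(W).
    \tag{C}
  \end{equation}
  The solution is then unique, and is given by $\nu([W])=m(W)$.
\end{proposition}

\begin{proof}
  A solution satisfies $\nu([W])=m(W)$ by Scott-continuity.  This
  gives uniqueness and \eqref{eq:C}.

  Conversely, \eqref{eq:C} shows that $[W']\subseteq[W]$ implies
  $m(W')\leq m(W)$.  Hence $\nu([W])=m(W)$ is a well-defined monotonic
  map on the open subsets of $X$.  It is strict, and
  $\nu(p_i^{-1}(V))=m(\fam{i,V})=\nu_i(V)$.  Modularity follows by
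  taking the increasing limit in
  \[
    \nu_i(W_i\cup W'_i)+\nu_i(W_i\cap W'_i)=\nu_i(W_i)+\nu_i(W'_i).
  \]
  Finally, if $(U_\alpha)$ is a directed family of open sets, then
  $(U_\alpha^\sharp)$ is directed too, so
  \[
    \nu\Bigl(\bigcup_\alpha U_\alpha\Bigr)
    =m\Bigl(\bigcup_\alpha U_\alpha^\sharp\Bigr)
    =\sup_i\sup_\alpha\nu_i\bigl((U_\alpha^\sharp)_i\bigr)
    =\sup_\alpha\nu(U_\alpha).
    \qedhere
  \]
\end{proof}

\section{Ep-systems}
\label{sec:ep}

The system is an \emph{ep-system} if it comes with continuous maps
$e_{ij}\colon X_i\to X_j$, $i\sqsubseteq j$, such that
$e_{ii}=\mathrm{id}$, $e_{jk}\circ e_{ij}=e_{ik}$,
$p_{ij}\circ e_{ij}=\mathrm{id}$ and
$e_{ij}\circ p_{ij}\leq\mathrm{id}$.

\begin{theorem}[{\cite[Theorem~4.2]{GL18}}]
  For an ep-system, Problem~\ref{pb} has a unique solution.
\end{theorem}

\begin{proof}
  Let $p_i^{-1}(V)\subseteq[W]$, and put $V_j=e_{ij}^{-1}(W_j)$ for
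  $j\sqsupseteq i$.  Since $p_{jk}\circ e_{ik}=e_{ij}$, the sets $V_j$
  increase with $j$.  For the same reason, for each $x\in V$, the
  points $e_{ij}(x)$, $j\sqsupseteq i$, define a point of
  $p_i^{-1}(V)$.  That point is in $[W]$, so the sets $V_j$ cover $V$.
  Now $e_{ij}\circ p_{ij}\leq\mathrm{id}$ gives
  $p_{ij}^{-1}(V_j)\subseteq W_j$.  Therefore
  $\nu_i(V)\leq\sup_j\nu_i(V_j)\leq m(W)$, which is \eqref{eq:C}.
\end{proof}

\section{The Daniell-Kolmogorov theorem}
\label{sec:products}

In this section only, $(X_i)_{i\in I}$ is a family of spaces indexed
by a plain set, and the projective system consists of the products
$X_J=\prod_{i\in J}X_i$, for $J\subseteq I$ finite, with the
coordinate projections.  Its limit is $X=\prod_{i\in I}X_i$.
Theorem~5.3 of \cite{GL18} asserts that Problem~\ref{pb} has a
solution for every compatible family $(\nu_J)$.

\begin{proposition}
  \label{prop:counter}
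  There are compatible continuous valuations $\nu_J$ of total mass $1$
  for which Problem~\ref{pb} has no solution, in each of the following
  situations:
  \begin{enumerate}
  \item $I=[0,1]$, every $X_i$ is locally compact and Polish, and
    every $\nu_J$ is tight;
  \item $I=\nat$, and every $X_i$ is a subspace of $[0,1]$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\lambda$ be Lebesgue measure.  Suppose that we have subspaces
  $X_i$ of $[0,1]$ with empty intersection, whose finite intersections
  all have outer measure $1$.  Let $\delta_J\colon[0,1]\to[0,1]^J$ be
  the diagonal map, and for $O$ open in $[0,1]^J$ put
  \[
    \nu_J(O\cap X_J)=\lambda(\delta_J^{-1}(O)).
  \]
  This is well defined.  If $O\cap X_J=O'\cap X_J$, then the symmetric
  difference of $\delta_J^{-1}(O)$ and $\delta_J^{-1}(O')$ is a Borel
  set that misses $\bigcap_{i\in J}X_i$, hence is null.  Strictness,
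  modularity and compatibility are clear.  Since $[0,1]$ is second
  countable, $\lambda$ is Scott-continuous on open sets.  So is
  $\nu_J$, as one sees by representing each open subset of $X_J$ by
  the largest $O$ with that trace.

  Let $W_J$ be the set of tuples in $X_J$ that have two distinct
  coordinates.  This is an increasing family, and $\nu_J(W_J)=0$ for
  every $J$.  As $\bigcap_i X_i$ is empty, $X$ contains no constant
  tuple, so $[W]=X$.  A solution would satisfy $1=\nu(X)=m(W)=0$.

  For item~1, take $X_i=[0,1]\setminus\{i\}$.  Tightness follows from
  local compactness and Scott-continuity.

  For item~2, take a $\rat$-linear surjection $f\colon\real\to\rat$
  that vanishes on $\rat$, and let $E_n=\{t\in\real\mid f(t)\geq n\}$
  and $X_n=E_n\cap[0,1]$.  These sets decrease to $\emptyset$.
  Countably many translates of $E_n$ cover $\real$, so $E_n$ is not
  null.  If a Borel set $B$ of positive measure missed $E_n$, then so
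  would $B+\rat$, whose complement is null.  Hence $X_n$ has outer
  measure $1$.
\end{proof}

\begin{remark}
  Item~2 is the example of Andersen and Jessen \cite{AJ}, read as a
  statement on valuations.  Item~1 is a form of the known fact that
  Baire measures on large powers of $\real$ need not be $\tau$-smooth
  \cite{KM}.  It does not contradict the classical theorem, whose
  measure is only defined on the product $\sigma$-algebra.

  The proof in \cite{GL18} adds a least element to each factor, and
  argues that the valuation obtained on the resulting product $Y$ is
  supported on $X$.  At one step it treats $B\cap X$, for a basic open
  subset $B$ of $Y$, as though it were again basic open in $Y$.  When
  $I$ is infinite, $X$ contains no non-empty open subset of $Y$, and
  that step fails.
\end{remark}

The following statement is true.  Its proof follows the usual argument
for Radon measures.  A space with a least element is compact, so the
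first case contains \cite[Proposition~5.1]{GL18}.

\begin{theorem}[Daniell-Kolmogorov, corrected]
  \label{thm:product}
  Let $N$ be the set of indices $i$ such that $X_i$ is not compact.
  Problem~\ref{pb} for $(\nu_J)$ has a unique solution if either
  \begin{enumerate}
  \item $N$ is finite; or
  \item $N$ is countable, the valuations are bounded, and
    $\nu_{\{i\}}$ is tight for every $i\in N$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We check \eqref{eq:C}.  If some factor is empty, then every $\nu_J$
  is zero, so we assume that none is.  Let $p_J^{-1}(V)\subseteq[W]$
  and $\epsilon>0$.  In case~1, we enlarge $J$ so that it contains
  $N$.  For $i\notin J\cup N$, let $Q_i=X_i$.  For
  $i\in N\setminus J$, pick $\epsilon_i>0$ with
  $\sum_i\epsilon_i\leq\epsilon$, and by tightness a non-empty compact
  set $Q_i$ whose open neighborhoods $O$ all satisfy
  $\nu_{\{i\}}(O)\geq\nu_{\{i\}}(X_i)-\epsilon_i$.

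  Call an open set $V'\subseteq X_J$ \emph{good} if
  $V'\times\prod_{i\in F}O_i\subseteq W_{J\cup F}$ for some finite
  $F\subseteq I\setminus J$ and some open sets $O_i\supseteq Q_i$.
  Finite unions of good sets are good.  For $x\in V$, the set
  $\{x\}\times\prod_{i\notin J}Q_i$ is compact by Tychonoff's theorem,
  and is included in $[W]$.  Hence
  $\{x\}\times\prod_{i\in F}Q_i\subseteq W_{J\cup F}$ for some $F$.  A
  finite product of compact sets has a base of neighborhoods
  consisting of open boxes (the tube lemma), so $x$ has a good
  neighborhood.  Thus the good sets form a directed cover of $V$.

  For a bounded valuation $\mu$ of total mass $t$, modularity gives
  $\mu(U)\leq\mu(U\cap U')+t-\mu(U')$.  We apply this once for each
  $i\in F\cap N$; in case~1 there is no such $i$.  For every good
  $V'$, we obtain
  \[
    \nu_J(V')\leq
    \nu_{J\cup F}\Bigl(V'\times\prod_{i\in F}O_i\Bigr)+\epsilon
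    \leq m(W)+\epsilon.
  \]
  By Scott-continuity, $\nu_J(V)\leq m(W)+\epsilon$.
\end{proof}

By Proposition~\ref{prop:counter}, neither countability nor tightness
can be dropped from the second case.

\section{Uniform tightness}
\label{sec:tight}

We return to general projective systems.  The following is the
condition of \cite[Lemma~6.4]{GL18}, with its notation unfolded.

\begin{definition}
  \label{defn:ut}
  The family $(\nu_i)$ is \emph{uniformly tight} if, for every $i$,
  every open $V\subseteq X_i$ and every $r$ with $0\leq r<\nu_i(V)$,
  there is a compact saturated set $Q\subseteq p_i^{-1}(V)$ such that
  $\nu_j(V')\geq r$ for all $j$ and all open $V'\subseteq X_j$ with
  $Q\subseteq p_j^{-1}(V')$.
\end{definition}

\begin{theorem}[{\cite[Lemma~6.4, Theorem~6.7]{GL18}}]
  \label{thm:prohorov}
  Problem~\ref{pb} has a tight solution if and only if $(\nu_i)$ is
  uniformly tight.  It then has no other solution.
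\end{theorem}

\begin{proof}
  If $\nu$ is a tight solution, then its tightness at $p_i^{-1}(V)$
  provides $Q$.

  Conversely, let $Q$ be associated with $i$, $V$, $r$ as in
  Definition~\ref{defn:ut}.  If $Q\subseteq[W]$, then
  $Q\subseteq p_j^{-1}(W_j)$ for some $j$ by compactness, so
  $m(W)\geq r$.  This applies in particular when
  $p_i^{-1}(V)\subseteq[W]$, and \eqref{eq:C} follows since $r$ is
  arbitrary.  Let $\nu$ be the unique solution.  If $0\leq r<\nu(U)$,
  then $r<\nu_i(V)$ for some component $V=(U^\sharp)_i$.  The
  associated set $Q$ is included in $U$, and we have just seen that
  each of its open neighborhoods $[W]$ has $\nu([W])\geq r$.
\end{proof}

\section{A lemma in the manner of Steenrod}
\label{sec:steenrod}

A \emph{funnel} is a family of saturated sets $A_i\subseteq X_i$ such
that:
\begin{itemize}
\item $p_{ij}[A_j]\subseteq A_i$ for all $i\sqsubseteq j$;
\item every open cover of any $A_i$ has a finite subfamily that covers
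  $p_{ij}[A_j]$ for some $j\sqsupseteq i$.
\end{itemize}
The sets $A_i$ need not be compact.  In Section~\ref{sec:lcs} they
will be open.

\begin{lemma}
  \label{lemma:funnel}
  Let every $X_i$ be sober, let $(A_i)$ be a funnel, and let
  $Q=\bigcap_i p_i^{-1}(A_i)$.
  \begin{enumerate}
  \item If $W$ is an increasing family and $Q\subseteq[W]$, then
    $A_i\subseteq W_i$ for some $i$.
  \item $Q$ is compact saturated.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1.  Call an increasing family $M$ \emph{small} if
  $A_i\not\subseteq M_i$ for every $i$.  If $M$ is not small, then
  $A_j\subseteq M_j$ for all large enough $j$, since this inclusion
  passes from an index to all later ones.  We assume that $W$ is
  small, and we find a point of $Q\setminus[W]$.

  The union of a chain of small families is small.  Otherwise the
  $i$th components of the chain would cover $A_i$ for some $i$.  Some
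  member $M$ would then satisfy $p_{ij}[A_j]\subseteq M_i$ for some
  $j$, whence $A_j\subseteq M_j$.  By Zorn's lemma, there is a maximal
  small family $M\supseteq W$.  For $V$ open in $X_i$, we have
  \begin{equation}
    \label{eq:max}
    V\not\subseteq M_i
    \iff
    A_j\subseteq M_j\cup p_{ij}^{-1}(V)\text{ for all large enough }j.
  \end{equation}
  Indeed, by maximality, both sides say that $M\cup\fam{i,V}$ is not
  small.

  If the right-hand side of \eqref{eq:max} holds for two open sets,
  then it holds for their intersection.  Hence the non-empty closed
  set $X_i\setminus M_i$ is irreducible, and is the closure of a point
  $x_i$.  So \eqref{eq:max} describes the open neighborhoods $V$ of
  $x_i$.  For $i\sqsubseteq k$, its right-hand side is the same for
  $V\subseteq X_i$ and for $p_{ik}^{-1}(V)\subseteq X_k$.  Therefore
  $x_i$ and $p_{ik}(x_k)$ have the same open neighborhoods, and are
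  equal.  The right-hand side also holds for every open
  $V\supseteq A_i$, so $x_i\in A_i$ by saturation.  Thus
  $(x_i)_{i\in I}$ is a point of $Q$.  It is not in $[W]$, because
  $x_i\notin M_i\supseteq W_i$ for every $i$.

  2.  $Q$ is an intersection of saturated sets.  Let $(U_\alpha)$ be a
  directed open cover of $Q$.  By item~1 applied to
  $\bigcup_\alpha U_\alpha^\sharp$, the sets $(U_\alpha^\sharp)_i$
  cover $A_i$ for some $i$.  They form a directed family, so one of
  them contains some $p_{ij}[A_j]$, hence contains $p_i[Q]$.  For that
  $\alpha$, $Q\subseteq U_\alpha$.
\end{proof}

Steenrod's theorem is the case where each $A_i=X_i$ is compact.  We
shall need a different, equally well-known case.

\begin{corollary}
  \label{corl:wf}
  Let $K_0\supseteq K_1\supseteq\cdots$ be compact saturated subsets
  of a sober space $Y$.  Every open set $O\supseteq\bigcap_k K_k$
  contains some $K_k$.
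\end{corollary}

\begin{proof}
  The sets $K_k$ form a funnel in the constant system
  $Y\leftarrow Y\leftarrow\cdots$.  Apply item~1 to the constant
  family $O$.
\end{proof}

\section{Projective systems of LCS-complete spaces}
\label{sec:lcs}

\begin{theorem}
  \label{thm:main}
  If $I$ has a countable cofinal subset and every $X_i$ is
  LCS-complete, then Problem~\ref{pb} has a unique solution, and that
  solution is tight.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:prohorov}, it suffices to prove uniform
  tightness.  Fix $i$, $V$ and $r<\nu_i(V)$.  Choose a cofinal
  monotone sequence that starts at $i$.  By compatibility, it is
  enough to check Definition~\ref{defn:ut} for $j$ in that sequence,
  so we may assume that $I=\nat$ and $i=0$.  Write
  $X_n=\bigcap_{k\geq n}G_{nk}$, where the sets $G_{nk}$ are open in a
  locally compact sober space $Y_n$.  We regard $p_{nk}$ as a map from
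  $X_k$ to $Y_n$.

  By induction on $k$, we build open sets $A_k\subseteq X_k$ and
  $O_{nk}\subseteq Y_n$, $n\leq k$, such that
  \begin{equation}
    \label{eq:inv}
    \nu_k(A_k)>r,\qquad
    O_{kk}\cap X_k=A_k,\qquad
    p_{nk}[A_k]\subseteq O_{nk}.
  \end{equation}
  We start with $A_0=V$ and any open set $O_{00}$ with trace $V$.  At
  stage $k$, let each $K_{nk}$, $n\leq k$, range over the compact
  saturated subsets of $O_{nk}\cap G_{nk}$ in $Y_n$.  By local
  compactness and \eqref{eq:inv}, the open sets
  \[
    B=\bigcap_{n\leq k}p_{nk}^{-1}(\interior K_{nk})
  \]
  form a directed family with union $A_k$.  By Scott-continuity, we
  can fix the sets $K_{nk}$ so that $\nu_k(B)>r$.  Let
  $A_{k+1}=p_{k,k+1}^{-1}(B)$, let $O_{n,k+1}=\interior K_{nk}$ for
  $n\leq k$, and let $O_{k+1,k+1}$ be any open set with trace
  $A_{k+1}$.  Then \eqref{eq:inv} holds at stage $k+1$.

  We claim that $(A_n)$ is a funnel.  First,
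  $p_{k,k+1}[A_{k+1}]\subseteq B\subseteq A_k$.  Next, take an open
  cover of $A_n$, and extend each of its members to an open subset of
  $Y_n$.  The sets $K_{nk}$, $k\geq n$, decrease, and their
  intersection is included in
  $O_{nn}\cap\bigcap_{k\geq n}G_{nk}=A_n$.  By
  Corollary~\ref{corl:wf}, the extended sets cover some $K_{nk}$.
  Finitely many of them already do, and
  $p_{n,k+1}[A_{k+1}]\subseteq K_{nk}$.  This proves the claim.

  By Lemma~\ref{lemma:funnel}, the set $Q=\bigcap_n p_n^{-1}(A_n)$ is
  compact saturated, and it is included in $p_0^{-1}(V)$.  If
  $Q\subseteq p_j^{-1}(V')=[\fam{j,V'}]$, the same lemma gives
  $A_k\subseteq\fam{j,V'}_k$ for some $k$.  Hence
  $\nu_j(V')=m(\fam{j,V'})\geq\nu_k(A_k)>r$.
\end{proof}

Locally compact sober spaces are LCS-complete.  So are complete metric
spaces, and continuous complete quasi-metric spaces in their $d$-Scott
topology \cite[Sections~3 and~4]{dBGJL}.  Theorem~\ref{thm:main}
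therefore contains Theorem~8.1, Theorem~9.4 and Corollary~9.5 of
\cite{GL18}, and removes local finiteness from the last two.  Finite
products of LCS-complete spaces are LCS-complete, so it also gives one
more valid case of the Daniell-Kolmogorov theorem.

\begin{corollary}
  Given a countable family of LCS-complete spaces, every compatible
  family of continuous valuations on their finite products comes from
  a unique continuous valuation on the full product.  That valuation
  is tight.  \qed
\end{corollary}

\begin{remark}
  By Proposition~\ref{prop:counter}, the countability assumption
  cannot be removed from Theorem~\ref{thm:main} (item~1), and
  LCS-completeness cannot be weakened to sobriety (item~2).
\end{remark}

\begin{thebibliography}{dBGJL19}

\bibitem[AJ48]{AJ}
E.~Sparre Andersen and B.~Jessen.
\newblock On the introduction of measures in infinite product sets.
\newblock \emph{Danske Vid. Selsk. Mat.-Fys. Medd.}, 25(4), 1948.

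\bibitem[AM00]{AM}
M.~Alvarez-Manilla.
\newblock \emph{Measure Theoretic Results for Continuous Valuations on
  Partially Ordered Spaces}.
\newblock PhD thesis, Imperial College, London, 2000.

\bibitem[Dan19]{Daniell}
P.~J. Daniell.
\newblock Integrals in an infinite number of dimensions.
\newblock \emph{Annals of Mathematics}, 20:281--288, 1919.

\bibitem[dBGJL19]{dBGJL}
M.~de Brecht, J.~Goubault-Larrecq, X.~Jia, and Z.~Lyu.
\newblock Domain-complete and LCS-complete spaces.
\newblock \emph{Electronic Notes in Theoretical Computer Science},
  345:3--35, 2019.  arXiv:1902.11142.

\bibitem[FK18]{FK}
K.~Fujiwara and F.~Kato.
\newblock \emph{Foundations of Rigid Geometry I}.
\newblock European Mathematical Society, 2018.

\bibitem[GL13]{GL13}
J.~Goubault-Larrecq.
\newblock \emph{Non-Hausdorff Topology and Domain Theory}.
\newblock Cambridge University Press, 2013.

\bibitem[GL18]{GL18}
J.~Goubault-Larrecq.
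\newblock Products and projective limits of continuous valuations on
  $T_0$ spaces.
\newblock arXiv:1803.05259, 2018.  Journal version: \emph{Mathematical
  Structures in Computer Science}, 31, 2021.

\bibitem[GL24]{GL24}
J.~Goubault-Larrecq.
\newblock On the preservation of projective limits by functors of
  non-deterministic, probabilistic, and mixed choice.
\newblock arXiv:2407.10235, 2024.

\bibitem[JP89]{JP}
C.~Jones and G.~Plotkin.
\newblock A probabilistic powerdomain of evaluations.
\newblock In \emph{Proc. 4th IEEE Symposium on Logic in Computer
  Science}, pages 186--195, 1989.

\bibitem[KM70]{KM}
J.~H.~B. Kemperman and D.~Maharam.
\newblock $R^c$ is not almost Lindel\"of.
\newblock \emph{Proc. Amer. Math. Soc.}, 24:772--773, 1970.

\bibitem[Kol33]{Kolmogorov}
A.~N. Kolmogorov.
\newblock \emph{Grundbegriffe der Wahrscheinlichkeitsrechnung}.
\newblock Springer, 1933.

\bibitem[KP94]{KP}
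K.~Keimel and J.~Paseka.
\newblock A direct proof of the Hofmann-Mislove theorem.
\newblock \emph{Proc. Amer. Math. Soc.}, 120:301--303, 1994.

\bibitem[Pro56]{Prohorov}
Yu.~V. Prohorov.
\newblock Convergence of random processes and limit theorems in
  probability theory.
\newblock \emph{Theory of Probability and its Applications},
  1:157--214, 1956.

\end{thebibliography}

\end{document}
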